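\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\bR{\mathbb{R}}
\newcommand\bT{\mathbb{T}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cX{\mathcal{X}}
\newcommand\Var{\operatorname{Var}}
\newcommand\ldim{\underline{\dim}\,}
\newcommand\udim{\overline{\dim}\,}

\begin{document}

\title[Dimension of a conditional distribution]{On the dimension of a conditional distribution of an exit time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sum of two independent one-dimensional Brownian motions leaves the unit interval at a random time. We show that the conditional distribution of this time, given one of the two motions, is exact dimensional for every ratio of the diffusion coefficients, and we express its dimension through a filtering problem for the three-dimensional Bessel process. As the ratio varies, the dimension runs monotonically through $(1/2,1)$, and we find its asymptotics at both ends. The same formula gives the local dimension for exit times from smooth domains of multidimensional It\^o processes with continuous diffusion coefficients.
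\end{abstract}

\maketitle

\section{Main results}

Let $w_{t}$ and $b_{t}$ be independent one-dimensional Wiener processes, and let $x_{0}$ be a random point of $G=(0,1)$ independent of them. For constants $\sigma,\sigma_{1}>0$ put
\begin{equation}\label{model}
x_{t}=x_{0}+\sigma_{1}w_{t}+\sigma b_{t},\quad
\tau=\inf\{t\geq0:x_{t}\notin G\},\quad
A_{t}=P(\tau\leq t\mid\cF^{b}_{t}),
\end{equation}
where $\cF^{b}_{t}$ is generated by $b_{s}$, $s\leq t$. Let $\mu$ be a regular conditional distribution of $\tau$ given $\cF^{b}_{\infty}$. The increments of $b$ after time $t$ are independent of the past of $(x,b)$. Hence $\mu((0,t])$ is a modification of $A_{t}$, and we always work with it.

Throughout the paper $R_{t}$ is a three-dimensional Bessel process with $R_{0}=0$, and $Z_{t}$ is a one-dimensional Wiener process independent of $R$. For $\rho\in[0,1]$ we write $\rho_{1}=\sqrt{1-\rho^{2}}$ and define
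\begin{equation}\label{delta}
m_{\rho}=E\big(R_{1}^{-1}\mid\rho R_{s}+\rho_{1}Z_{s},\ s\leq1\big),
\qquad
\delta(\rho)=1-\frac{\rho^{2}}{2}\,Em_{\rho}^{2}.
\end{equation}

\begin{theorem}\label{thm main}
Take any $\sigma,\sigma_{1}>0$ and let $\rho=\sigma/\sqrt{\sigma^{2}+\sigma_{1}^{2}}$. Then $1/2<\delta(\rho)<1$, and with probability one $A_{t}$ is continuous and
\begin{equation}\label{locdim}
\lim_{h\downarrow0}\frac{\ln(A_{t+h}-A_{t-h})}{\ln h}=\delta(\rho)
\quad\text{for $dA$-almost all $t$.}
\end{equation}
Consequently, $dA$ is carried by a Borel set of Hausdorff and packing dimension $\delta(\rho)$, and it vanishes on every Borel set of smaller Hausdorff dimension. In particular, it is singular.
\end{theorem}

The process $A_{t}$ comes from the work of Krylov and Wang \cite{KW} on filtering up to an exit time. Krylov \cite{Kr} proved that it is singular if $x_{0}$ has a density in $C_{0}^{\infty}(G)$ and $\sigma_{1}/\sigma$ is small enough. For a half line and a nonrandom starting point, Benjamini and Shamov \cite{BS} obtained singularity for all values of $\sigma_{1}/\sigma$. They observed that $b$, read backward from $\tau$, looks locally like $\rho R+\rho_{1}Z$, which the law of the iterated logarithm distinguishes from a Wiener process. Their observation is our starting point.

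In Section 3 of \cite{BS} they ask for bounds on the dimension of a set that carries the hitting time. Neither \cite{Kr} nor \cite{BS} shows that this dimension is less than one, and we know of no such result elsewhere. Theorem \ref{thm main}, and Theorem \ref{thm general} below for the half line, determine it. A related exponent was studied by Mallein and Mi\l o\'s \cite{MM}, who showed that the persistence exponent of a Brownian motion above a frozen Brownian wall exceeds $1/2$. Their wall is what one sees from a fixed time, and it differs from the one seen from a $dA$-typical time.

We derive Theorem \ref{thm main} from a result that needs neither constant coefficients nor the Markov property. Let $B_{t}=(b_{t},w_{t})$ be a Wiener process in $\bR^{d}\times\bR^{d_{1}}$, $d,d_{1}\geq1$, relative to a filtration $\{\cF_{t}\}$ satisfying the usual conditions. Consider a real-valued process
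\begin{equation}\label{xi}
\xi_{t}=\xi_{0}+\int_{0}^{t}\beta_{s}\,ds
+\int_{0}^{t}\sigma_{s}\cdot db_{s}+\int_{0}^{t}\sigma_{1,s}\cdot dw_{s},
\quad\tau=\inf\{t\geq0:\xi_{t}\leq0\}.
\end{equation}
Here $\xi_{0}>0$ is $\cF_{0}$-measurable, $\beta$ is progressively measurable with locally square integrable paths, and $\theta_{t}:=(\sigma_{t},\sigma_{1,t})$ is adapted and continuous. Again $\mu$ is the conditional distribution of $\tau\in(0,\infty]$ given $\cF^{b}_{\infty}$. For a nonzero $\theta=(\sigma,\sigma_{1})\in\bR^{d}\times\bR^{d_{1}}$ set $\rho(\theta)=|\sigma|/|\theta|$.

\begin{theorem}\label{thm general}
Almost surely on the event $\{\tau<\infty,\ \sigma_{1,\tau}\neq0\}$,
\begin{equation}\label{locdim gen}
\lim_{h\downarrow0}\frac{\ln\mu([\tau-h,\tau+h])}{\ln h}
=\delta(\rho(\theta_{\tau})).
\end{equation}
\end{theorem}

The condition $\sigma_{1,\tau}\neq0$ cannot be dropped, since for $\xi_{t}=1+b_{t}$ the measure $\mu$ is a point mass. Observations with a drift are treated in Corollary \ref{cor drift}.

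\begin{remark}
Let $G=\{\psi>0\}\subset\bR^{n}$, where $\psi\in C^{2}(\bR^{n})$ and $D\psi\neq0$ on $\partial G$. Let $x_{0}\in G$ and $dx_{t}=\beta_{t}\,dt+\Sigma_{t}\,db_{t}+\Sigma_{1,t}\,dw_{t}$, with coefficients of the same regularity as in \eqref{xi}. Theorem \ref{thm general} applies to $\xi_{t}=\psi(x_{t})$, and hence to the exit time from $G$, with
$$
\rho^{2}(\theta_{\tau})=\frac{|\Sigma_{\tau}^{*}\nu|^{2}}
{|\Sigma_{\tau}^{*}\nu|^{2}+|\Sigma_{1,\tau}^{*}\nu|^{2}},
$$
where $\nu$ is the normal to $\partial G$ at $x_{\tau}$. So the local dimension depends only on the observed share of the diffusion in the normal direction at the exit point.
\end{remark}

We have no elementary expression for $\delta$, but it can be described quite precisely. Let $\varphi$ and $\Phi$ be the standard normal density and distribution function.

\begin{theorem}\label{thm delta}
(i) The function $\delta$ is continuous and strictly decreasing on $[0,1]$, with $\delta(0)=1$ and $\delta(1)=1/2$.

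(ii) For all $\rho\in[0,1]$,
$$
1-\frac{\rho^{2}}{\pi}-\Big(\frac12-\frac1\pi\Big)\rho^{4}
\leq\delta(\rho)\leq1-\frac{\rho^{2}}{\pi}.
$$

(iii) As $\varepsilon:=\rho_{1}/\rho\downarrow0$,
$$
\delta(\rho)=\frac12+c\,\varepsilon+o(\varepsilon),\qquad
c=-\frac{1}{\sqrt{2\pi}}\int_{\bR}\Phi(a)\ln\Phi(a)\,da\approx0.36.
$$
\end{theorem}

\begin{remark}
In the model \eqref{model} we have $\varepsilon=\sigma_{1}/\sigma$, so (iii) concerns the regime of \cite{Kr}. For $\sigma=\sigma_{1}$, assertion (ii) places the dimension between $0.795$ and $0.841$.
\end{remark}

Theorem \ref{thm general} rests on two further results, which require some notation. Let $\gamma\in\{1/2,1/4,1/8,\dots\}$. Denote by $\cC^{k}$ the space of continuous $\bR^{k}$-valued functions on $[\gamma,1]$ vanishing at $\gamma$, and by $W$ the Wiener measure on any of these spaces. For a process $X$ we write $\bar X=(X_{s}-X_{\gamma})_{s\in[\gamma,1]}$. Points of $\cX_{\gamma}=\bR\times\cC^{d}\times\cC^{d_{1}}=\bR\times\cC^{d+d_{1}}$ are written as $(z,y,u)$. With the convention that $\xi_{t}=\xi_{0}$ and $B_{t}=0$ for $t<0$, put
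$$
\Pi_{k}(t)=\gamma^{-k/2}\Big(\xi_{t-\gamma^{k}},\
\big(B_{t-\gamma^{k}s}-B_{t-\gamma^{k+1}}\big)_{s\in[\gamma,1]}\Big)\in\cX_{\gamma}.
$$
This is the picture on $[t-\gamma^{k},t-\gamma^{k+1}]$, reversed in time and magnified.

For $\theta\neq0$ let $\nu=\theta/|\theta|$, and let $Q_{\theta}$ be the distribution on $\cX_{\gamma}$ of
\begin{equation}\label{Q}
\big(|\theta|R_{1},\ \nu\bar R+\bar V-\nu(\nu\cdot\bar V)\big),
\end{equation}
where $V$ is a Wiener process in $\bR^{d+d_{1}}$ independent of $R$. For bounded continuous $F$ on $\cX_{\gamma}$ set
$$
\langle F\rangle_{\theta}=\frac{1}{|\ln\gamma|}\int F\,dQ_{\theta}.
$$
By \eqref{Q} this is a continuous function of $\theta\neq0$.

\begin{theorem}\label{thm ergodic}
Almost surely on $\Omega_{0}:=\{\tau<\infty,\ \theta_{\tau}\neq0\}$, for all bounded continuous $F$ on $\cX_{\gamma}$ and all sequences $t_{n}$ with $|t_{n}-\tau|\leq\gamma^{n}$,
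$$
\lim_{n\to\infty}\frac{1}{n|\ln\gamma|}\sum_{k=1}^{n}F(\Pi_{k}(t_{n}))
=\langle F\rangle_{\theta_{\tau}}.
$$
\end{theorem}

Let $\cA_{\gamma}$ be the set of bounded continuous functions $f$ on $\cX_{\gamma}$ that depend only on $y$ and satisfy $\int e^{f(y)}\,W(dy)=1$. Let $\cB_{\gamma}$ be the set of bounded continuous functions $g$ on $\cX_{\gamma}$ such that $\int e^{g(z,y,u)}\,W(du)=1$ for all $(z,y)$.

\begin{theorem}\label{thm entropy}
If $\theta=(\sigma,\sigma_{1})$ and $\sigma_{1}\neq0$, then
$$
\sup_{\gamma}\sup_{f\in\cA_{\gamma}}\langle f\rangle_{\theta}\geq1-\delta(\rho(\theta)),
\qquad
\sup_{\gamma}\sup_{g\in\cB_{\gamma}}\langle g\rangle_{\theta}\geq\delta(\rho(\theta)).
$$
\end{theorem}

The functions $f$ will show that, given $b$, only few intervals are likely to contain $\tau$. The functions $g$ will show that none of these intervals is too likely. The general plan of viewing a random measure from its typical point goes back to Kahane and Peyri\`ere \cite{KP}, and averaging entropy over scales is a familiar tool in dimension theory (see \cite{HS}).

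Section \ref{sec main} deduces Theorem \ref{thm general} from Theorems \ref{thm ergodic} and \ref{thm entropy}, and Theorem \ref{thm main} from Theorem \ref{thm general}. Theorems \ref{thm ergodic} and \ref{thm entropy} are established in Section \ref{sec aux}, and Theorem \ref{thm delta} in Section \ref{sec delta}. A law of large numbers for magnified pieces of a Wiener process is placed in Section \ref{sec app}. The letter $N$ stands for finite constants that may change from line to line.

\section{Proof of Theorems \ref{thm main} and \ref{thm general}}\label{sec main}

Denote by $\ldim(t)$ and $\udim(t)$ the lower and upper limits of
$$
\frac{\ln\mu([t-h,t+h])}{\ln h}
$$
as $h\downarrow0$. They are measurable in $(\omega,t)$ with respect to the product of $\cF^{b}_{\infty}$ and the Borel $\sigma$-field. We will use the differentiation theorem (\cite[Theorem 2.12]{Ma}) in the following form: if $\mu'\ll\mu$ are finite measures on the line, then
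\begin{equation}\label{diff}
\lim_{h\downarrow0}\frac{\mu'([t-h,t+h])}{\mu([t-h,t+h])}\in(0,\infty)
\quad\text{for $\mu'$-almost all $t$.}
\end{equation}

\begin{lemma}\label{lem tests}
(i) If $f\in\cA_{\gamma}$, then $\udim(\tau)\leq1-\langle f\rangle_{\theta_{\tau}}$ (a.s.) on $\Omega_{0}$.

(ii) If $g\in\cB_{\gamma}$, then $\ldim(\tau)\geq\langle g\rangle_{\theta_{\tau}}$ (a.s.) on $\Omega_{0}$.
\end{lemma}

\begin{proof}
Let $F$ stand for $f$ or $g$, and fix a rational $\alpha$. Put $I_{n}(t)=(t-\gamma^{n},t]$, and on $\{\tau<\infty\}$ let $\tau_{n}$ be the integer multiple of $\gamma^{n}$ for which $\tau\in I_{n}(\tau_{n})$. For an integer $j\geq1$ and $n\geq j^{2}$, let $\bT_{n}$ be the set of multiples of $\gamma^{n}$ in $(\gamma^{j},j]$, and define
$$
S_{n}(t)=\sum_{k=j}^{n}F(\Pi_{k}(t)),
$$
$$
\Omega_{j}=\{\gamma^{j}<\tau\leq j,\ \ S_{n}(\tau_{n})\geq\alpha n|\ln\gamma|
\ \text{ for all }n\geq j^{2}\}.
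$$
On $\Omega_{j}$ we have $\tau_{n}\in\bT_{n}$. For $n\geq j^{2}$, omitting the terms with $k<j$ changes the sum by at most $(n/j)\sup|F|$. Therefore, by Theorem \ref{thm ergodic}, the sets $\Omega_{j}$, $j\geq1$, cover $\Omega_{0}\cap\{\langle F\rangle_{\theta_{\tau}}>\alpha\}$ up to a null set. It is thus enough to fix $j$ and prove the inequalities on $\Omega_{j}$ with $\alpha$ in place of $\langle F\rangle_{\theta_{\tau}}$.

(i) For $t\in\bT_{n}$ the $y$-components of $\Pi_{k}(t)$, $k\geq j$, are built from increments of $b$ on nonoverlapping intervals. They are independent with distribution $W$, so $Ee^{S_{n}(t)}=1$. The random set
$$
\Gamma_{n}=\{t\in\bT_{n}:S_{n}(t)\geq\alpha n|\ln\gamma|\}
$$
is $\cF^{b}_{\infty}$-measurable, and by Chebyshev's inequality its expected cardinality is at most $j\gamma^{n(\alpha-1)}$. Hence, for $\kappa>0$ and $a_{n}=\gamma^{n(1-\alpha+\kappa)}$,
$$
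P\big(\tau_{n}\in\Gamma_{n},\ \mu(I_{n}(\tau_{n}))\leq a_{n}\big)
=E\sum_{t\in\Gamma_{n}}\mu(I_{n}(t))\mathbf 1_{\mu(I_{n}(t))\leq a_{n}}
\leq j\gamma^{n\kappa}.
$$
By the Borel--Cantelli lemma, (a.s.) on $\Omega_{j}$ we have $\mu([\tau-\gamma^{n},\tau+\gamma^{n}])>a_{n}$ for all large $n$. So $\udim(\tau)\leq1-\alpha+\kappa$, and we let $\kappa\downarrow0$.

(ii) The increments of $w$ after time $s$ are independent of $\cG_{s}=\cF_{s}\vee\cF^{b}_{\infty}$. Take $t\in\bT_{n}$ and $k\geq j$. The components $z$ and $y$ of $\Pi_{k}(t)$, as well as all $\Pi_{i}(t)$ with $i<k$, are $\cG_{t-\gamma^{k}}$-measurable. The component $u$ of $\Pi_{k}(t)$ is independent of $\cG_{t-\gamma^{k}}$ and has distribution $W$. Conditioning successively for $k=n,n-1,\dots,j$ gives $E(e^{S_{n}(t)}\mid\cF^{b}_{\infty})=1$.

Using a regular conditional distribution of $(\tau,\mathbf 1_{\Omega_{j}})$, introduce the measure $\mu_{j}(dt)=P(\tau\in dt,\,\Omega_{j}\mid\cF^{b}_{\infty})$. Almost surely $\mu_{j}\leq\mu$, the measure $\mu_{j}$ is concentrated on $(\gamma^{j},j]$, and for all $n\geq j^{2}$ and $t\in\bT_{n}$
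$$
\mu_{j}(I_{n}(t))\leq P\big(S_{n}(t)\geq\alpha n|\ln\gamma|\ \big|\ \cF^{b}_{\infty}\big)
\leq\gamma^{\alpha n}.
$$
It follows that $\mu_{j}([t-\gamma^{n},t+\gamma^{n}])\leq3\gamma^{\alpha n}$ for all real $t$ and $n\geq j^{2}$. By \eqref{diff}, $\ldim(t)\geq\alpha$ for $\mu_{j}$-almost all $t$. Therefore
$$
P(\Omega_{j},\ \ldim(\tau)<\alpha)=E\mu_{j}(\{t:\ldim(t)<\alpha\})=0.\qedhere
$$
\end{proof}

{\bf Proof of Theorem \ref{thm general}}.
For each rational $\alpha$ the sets $\{\theta\neq0:\langle g\rangle_{\theta}>\alpha\}$, $g\in\bigcup_{\gamma}\cB_{\gamma}$, are open, so countably many of them have the same union. Hence the second supremum in Theorem \ref{thm entropy} can be restricted to a countable family independent of $\theta$. The same holds for the first one. Applying Lemma \ref{lem tests} to the members of these two families, we obtain
$$
\delta(\rho(\theta_{\tau}))\leq\ldim(\tau)\leq\udim(\tau)\leq\delta(\rho(\theta_{\tau}))
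$$
(a.s.) on $\{\tau<\infty,\ \sigma_{1,\tau}\neq0\}$. \qed

\medskip
{\bf Proof of Theorem \ref{thm main}}.
The density of $R_{t}$ is
\begin{equation}\label{q}
q_{t}(x)=\sqrt{2/\pi}\,t^{-3/2}x^{2}e^{-x^{2}/(2t)},\quad x>0.
\end{equation}
Thus $ER_{1}^{-1}=\sqrt{2/\pi}$ and $ER_{1}^{-2}=1$, and Jensen's inequality gives
\begin{equation}\label{jensen}
2/\pi\leq Em_{\rho}^{2}\leq1.
\end{equation}
So $1/2<\delta(\rho)<1$ for $\rho\in(0,1)$.

The process $\xi_{t}=x_{t}(1-x_{t})$ has the form \eqref{xi} with $\theta_{t}=(1-2x_{t})(\sigma,\sigma_{1})$. Here $\tau<\infty$ and $|1-2x_{\tau}|=1$ (a.s.), so \eqref{locdim gen} holds with probability one and $\rho(\theta_{\tau})=\rho$. Conditioning on $\cF^{b}_{\infty}$ gives \eqref{locdim}. At an atom of $\mu$ the limit in \eqref{locdim} would be zero, and hence $A_{t}$ is continuous. The statements on Hausdorff and packing dimensions hold for any finite measure whose local dimension equals $\delta(\rho)$ almost everywhere (see \cite[Chapter 10]{Fa}). \qed

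\begin{corollary}\label{cor drift}
In the setting of \eqref{xi}, let $y_{t}=b_{t}+\int_{0}^{t}a_{s}\,ds$, where $a$ is bounded and progressively measurable. Fix $T\in(0,\infty)$ and let $\mu^{T}$ be the conditional distribution of $\tau$ given $y_{s}$, $s\leq T$. Then \eqref{locdim gen} holds with $\mu^{T}$ in place of $\mu$ (a.s.) on $\{\tau<T,\ \sigma_{1,\tau}\neq0\}$.
\end{corollary}

\begin{proof}
We may put $a_{t}=0$ for $t>T$. By Girsanov's theorem $(y,w)$ is an $\{\cF_{t}\}$-Wiener process under a measure $P'$ equivalent to $P$. Equation \eqref{xi} holds with $y$ and $\beta-\sigma\cdot a$ in place of $b$ and $\beta$. So Theorem \ref{thm general} applies to the $P'$-conditional distribution $\mu'$ of $\tau$ given $y$. On $(0,T]$ the measure $\mu'$ does not change if we condition only on $y_{s}$, $s\leq T$. Since $P$ and $P'$ are equivalent, $\mu^{T}$ and $\mu'$ are (a.s.) equivalent on $(0,T]$, and it remains to use \eqref{diff}.
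\end{proof}

\section{Proof of Theorems \ref{thm ergodic} and \ref{thm entropy}}\label{sec aux}

Spaces of continuous functions on $[0,\infty)$ carry the topology of locally uniform convergence, and $\|x\|_{K}=\max_{s\leq K}|x_{s}|$.

\medskip
{\bf Proof of Theorem \ref{thm ergodic}}.
Fix an integer $M\geq1$ and introduce the nondecreasing stopping times
$$
T_{k}=M\wedge\inf\{t\geq0:\xi_{t}\leq M\gamma^{k/2}\}.
$$
Put $\xi^{k}_{s}=\gamma^{-k/2}\xi_{T_{k}+\gamma^{k}s}$, and for any $\{\cF_{t}\}$-Wiener process $V$ put
\begin{equation}\label{zoom}
V^{k}_{s}=\gamma^{-k/2}(V_{T_{k}+\gamma^{k}s}-V_{T_{k}}),\quad s\geq0.
\end{equation}
On $\{\tau<M\}$ we have $T_{k}\uparrow\tau$ and $\xi^{k}_{0}=M$ for all large $k$.

\smallskip
{\em Step 1. Freezing the coefficients.} We claim that (a.s.) on $\{\tau<M\}$, for every $K$,
\begin{equation}\label{freeze}
\lim_{n\to\infty}\frac1n\sum_{k=1}^{n}
1\wedge\|\xi^{k}-M-\theta_{\tau}\cdot B^{k}\|_{K}=0.
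\end{equation}

After extending the probability space we may assume that there is a one-dimensional $B'$ such that $(B,B')$ is an $\{\cF_{t}\}$-Wiener process. For a rational vector $q\in\bR^{d+d_{1}}$ and a rational $\kappa>0$ let
$$
\chi_{t}=\kappa^{-1}(\theta_{t}-q)\mathbf 1_{|\theta_{t}-q|\leq\kappa},\qquad
V^{\pm}_{t}=\int_{0}^{t}\chi_{s}\cdot dB_{s}\pm\int_{0}^{t}\sqrt{1-|\chi_{s}|^{2}}\,dB'_{s}.
$$
By L\'evy's theorem each of $V^{\pm}$ is a Wiener process.

Suppose that $\tau<M$ and $|\theta_{\tau}-q|<\kappa$. Then for large $k$ we have $\theta_{t}-q=\kappa\chi_{t}$ on $J_{k}=[T_{k},T_{k}+K\gamma^{k}]$. Almost surely, a continuous local martingale is constant on every interval on which its quadratic variation is constant. Hence, for large $k$ and $s\leq K$,
$$
\xi^{k}_{s}-M-\theta_{\tau}\cdot B^{k}_{s}
=(q-\theta_{\tau})\cdot B^{k}_{s}+\frac{\kappa}{2}(V^{+,k}_{s}+V^{-,k}_{s})
+\gamma^{-k/2}\int_{T_{k}}^{T_{k}+\gamma^{k}s}\beta_{t}\,dt.
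$$
The square of the last term is at most $K\int_{J_{k}}\beta_{t}^{2}\,dt$, which tends to zero. Now apply Theorem \ref{thm lln} to $B$, $V^{+}$, and $V^{-}$. It shows that (a.s.) on $\{\tau<M,\ |\theta_{\tau}-q|<\kappa\}$ the upper limit of the averages in \eqref{freeze} is at most $3E(1\wedge\kappa\|B\|_{K})$. Taking the union over $q$ and letting $\kappa\downarrow0$, we get \eqref{freeze}.

Combine \eqref{freeze} with Theorem \ref{thm lln} for $B$. We see that, for almost every $\omega\in\Omega_{0}$ and every integer $M>\tau(\omega)$, the empirical distributions of $(\xi^{k},B^{k})$, $k=1,\dots,n$, converge weakly to the distribution $P_{M,\theta}$ of $(M+\theta\cdot V,V)$. Here $V$ is a Wiener process in $\bR^{d+d_{1}}$ and $\theta=\theta_{\tau}(\omega)$. Fix such an $\omega$ for the rest of the proof.

\smallskip
{\em Step 2. Reversing time.} For a continuous path $(x,v)$ in $\bR\times\bR^{d+d_{1}}$ and $r\geq1$ set
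$$
\lambda=\lambda(x)=\inf\{s:x_{s}\leq0\},\quad
\Pi(x,v;r)=\big(x_{r-1},(v_{r-s}-v_{r-\gamma})_{s\in[\gamma,1]}\big).
$$
For $\eta\in(0,1)$ let
$$
F_{\eta}(x,v)=\max_{|r-\lambda|\leq\eta}F(\Pi(x,v;r))\quad\text{if }2<\lambda<\infty,
$$
and $F_{\eta}=\sup F$ otherwise. At $P_{M,\theta}$-almost every path the function $\lambda$ is finite, continuous, and different from $2$. So $F_{\eta}$ is bounded and continuous $P_{M,\theta}$-almost everywhere.

We have $\tau=T_{k}+\gamma^{k}\lambda(\xi^{k})$ and $\Pi_{k}(T_{k}+\gamma^{k}r)=\Pi(\xi^{k},B^{k};r)$. Therefore $F(\Pi_{k}(t_{n}))\leq F_{\eta}(\xi^{k},B^{k})$ whenever $\gamma^{n-k}\leq\eta$. The number of the remaining $k\leq n$ is bounded in $n$. By Step 1,
$$
\varlimsup_{n\to\infty}\frac1n\sum_{k=1}^{n}F(\Pi_{k}(t_{n}))\leq\int F_{\eta}\,dP_{M,\theta}.
$$
As $\eta\downarrow0$, the right-hand side tends to
\begin{equation}\label{limit}
\int_{\lambda>2}F(\Pi(x,v;\lambda))\,dP_{M,\theta}+P_{M,\theta}(\lambda\leq2)\sup F.
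\end{equation}

By Williams' time reversal theorem (\cite{Wi}, \cite[Section VII.4]{RY}), under $P_{M,\theta}$ the process $(x_{\lambda-s})_{s\leq\lambda}$ has the same distribution as $|\theta|R$ run until its last visit to $M$. With $\nu=\theta/|\theta|$ we have $\nu\cdot(v_{\lambda-s}-v_{\lambda})=x_{\lambda-s}/|\theta|$. The component of $v$ orthogonal to $\nu$ is independent of $x$. So, given $x$, its increments read backward from $\lambda$ form a Wiener process in $\nu^{\perp}$. Comparing with \eqref{Q}, we find that \eqref{limit} is at most
$$
\int F\,dQ_{\theta}+2P_{M,\theta}(\lambda\leq2)\sup|F|.
$$
The last term tends to zero as $M\to\infty$. This gives the required bound for the upper limit, and the same bound for $-F$ completes the proof. \qed

\medskip
We turn to Theorem \ref{thm entropy}. The relative entropy of probability measures on a Polish space is $H(P|P')=\int\ln(dP/dP')\,dP$ if $P\ll P'$, and $\infty$ otherwise. By the Donsker--Varadhan formula (\cite[Lemma 1.4.3]{DE}),
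\begin{equation}\label{DV}
H(P|P')=\sup_{F}\Big(\int F\,dP-\ln\int e^{F}\,dP'\Big),
\end{equation}
where $F$ runs through the bounded continuous functions.

Fix $\rho\in[0,1)$ and put
$$
Y=\rho R+\rho_{1}Z,\quad U=\rho_{1}R-\rho Z,\quad\text{so that}\quad R=\rho Y+\rho_{1}U.
$$
Let $P_{0}$, $P_{1}$, and $P_{2}$ be the distributions of $\bar Y$, $(R_{1},\bar Y)$, and $(R_{1},\bar Y,\bar U)$, respectively. They depend on $\gamma$.

\begin{lemma}\label{lem H0}
The entropy $H(P_{0}|W)$ is finite, and
$$
\lim_{\gamma\downarrow0}|\ln\gamma|^{-1}H(P_{0}|W)=1-\delta(\rho).
$$
\end{lemma}

\begin{proof}
We use the following fact (see \cite[Chapter 7]{LS}). On a finite time interval, let $X$ be the sum of a Wiener process relative to some filtration and the integral of an adapted process $a_{t}$ with $E\int a_{t}^{2}\,dt<\infty$. Then the distribution of $X$ has a density with respect to Wiener measure, and the logarithm of this density evaluated at $X$ is
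$$
\int\hat a_{t}\,d\hat w_{t}+\frac12\int\hat a_{t}^{2}\,dt,
$$
where $\hat a_{t}=E(a_{t}\mid X_{s},s\leq t)$ and $\hat w$ is the innovation Wiener process. Thus the relative entropy equals $(1/2)E\int\hat a_{t}^{2}\,dt$.

This applies to $\bar Y$ on $[\gamma,1]$ with $a_{t}=\rho/R_{t}$. For $r\in(0,1)$ put
$$
\ell(r)=E\big[E(R_{1}^{-1}\mid Y_{s}-Y_{r},\ r\leq s\leq1)^{2}\big]\leq1.
$$
By Brownian scaling $E\hat a_{t}^{2}=\rho^{2}t^{-1}\ell(\gamma/t)$, whence
$$
H(P_{0}|W)=\frac{\rho^{2}}{2}\int_{\gamma}^{1}\ell(r)\,\frac{dr}{r}.
$$
As $r\downarrow0$, the $\sigma$-fields in the definition of $\ell(r)$ increase to the one generated by $Y_{s}$, $s\leq1$. So $\ell(r)\to Em_{\rho}^{2}$, and the assertion follows.
\end{proof}

\begin{lemma}\label{lem H1}
There is an absolute constant $N$ such that
$$
H(P_{2}|P_{1}\otimes W)\geq|\ln\gamma|-H(P_{0}|W)+\ln\rho_{1}-N.
$$
\end{lemma}

\begin{proof}
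The Bessel process is the Doob transform, by the function $x$, of Brownian motion killed at zero. Hence, given $R_{\gamma}=x$, the distribution of $\bar R$ has density $x^{-1}(x+r_{1})\mathbf 1_{\min(x+r)>0}$ with respect to $W(dr)$. The orthogonal map taking $(\bar R,\bar Z)$ to $(\bar Y,\bar U)$ preserves $W\otimes W$, and the substitution $z=x+r_{1}$ preserves Lebesgue measure. So the density of $P_{2}$ with respect to $dz\,W(dy)\,W(du)$ is
$$
p_{2}(z,y,u)=\frac{z}{x}\,q_{\gamma}(x)\,\mathbf 1_{\min(x+\rho y+\rho_{1}u)>0},
\qquad x=z-\rho y_{1}-\rho_{1}u_{1}.
$$
The densities of $P_{1}$ and $P_{0}$ are $p_{1}(z,y)=\int p_{2}\,W(du)$ and $p_{0}(y)=\int p_{1}\,dz$. The entropy in question is the $P_{2}$-integral of
\begin{equation}\label{split}
\ln(p_{2}/p_{1})=\ln p_{2}-\ln p_{0}+\ln(p_{0}/p_{1}).
\end{equation}
The integral of $\ln p_{0}$ is $H(P_{0}|W)$. By \eqref{q} and scaling,
$$
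\int\ln p_{2}\,dP_{2}=|\ln\gamma|+\ln\sqrt{2/\pi}+2E\ln R_{1}-3/2.
$$

To estimate the last term in \eqref{split}, let $l_{s}=(s-\gamma)/(1-\gamma)$ and $a\in[0,1]$. Replacing $(z,u)$ with $(z+\rho_{1}a,u+al)$ does not change $x$, and so it does not decrease $p_{2}$. By the Cameron--Martin formula and since $\gamma\leq1/2$,
\begin{align*}
p_{1}(z+\rho_{1}a,y)
&=\int p_{2}(z+\rho_{1}a,y,u+al)\exp\Big(-\frac{au_{1}+a^{2}/2}{1-\gamma}\Big)W(du)\\
&\geq\int p_{2}(z,y,u)e^{-2|u_{1}|-1}\,W(du).
\end{align*}
Integrating over $a\in[0,1]$, we get for $P_{1}$-almost all $(z,y)$ that
$$
\frac{p_{0}(y)}{p_{1}(z,y)}\geq
\rho_{1}E\big(e^{-2|\bar U_{1}|-1}\mid R_{1}=z,\ \bar Y=y\big).
$$
By Jensen's inequality the integral of $\ln(p_{0}/p_{1})$ is at least $\ln\rho_{1}-1-2E|\bar U_{1}|$. Finally, $E|\bar U_{1}|\leq2ER_{1}+1$.
\end{proof}

{\bf Proof of Theorem \ref{thm entropy}}.
Write $\nu=\theta/|\theta|=(\rho e,\rho_{1}e_{1})$, where $\rho=\rho(\theta)<1$ and $e,e_{1}$ are unit vectors. The unit vector $\nu'=(\rho_{1}e,-\rho e_{1})$ is orthogonal to $\nu$, and
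$$
(e,0)=\rho\nu+\rho_{1}\nu',\qquad(0,e_{1})=\rho_{1}\nu-\rho\nu'.
$$
Taking $Z=\nu'\cdot V$ in \eqref{Q}, we see that the map $(z,y,u)\mapsto(z/|\theta|,e\cdot y,e_{1}\cdot u)$ sends $Q_{\theta}$ to $P_{2}$. Composition with this map preserves the conditions defining $\cA_{\gamma}$ and $\cB_{\gamma}$. We may therefore assume that $d=d_{1}=1$ and $Q_{\theta}=P_{2}$.

For a bounded continuous $F(y)$, the function $F-\ln\int e^{F}\,dW$ belongs to $\cA_{\gamma}$. So \eqref{DV} gives
$$
\sup_{f\in\cA_{\gamma}}\int f\,dP_{2}=H(P_{0}|W).
$$
For a bounded continuous $F(z,y,u)$, the function
$$
g(z,y,u)=F(z,y,u)-\ln\int e^{F(z,y,u')}\,W(du')
$$
belongs to $\cB_{\gamma}$, and by Jensen's inequality
$$
\int g\,dP_{2}\geq\int F\,dP_{2}-\ln\int e^{F}\,d(P_{1}\otimes W).
$$
Hence $\sup_{g\in\cB_{\gamma}}\int g\,dP_{2}\geq H(P_{2}|P_{1}\otimes W)$. It remains to divide by $|\ln\gamma|$, let $\gamma\downarrow0$, and use Lemmas \ref{lem H0} and \ref{lem H1}. \qed

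\section{Proof of Theorem \ref{thm delta}}\label{sec delta}

For $\rho>0$, conditioning on $\rho R+\rho_{1}Z$ is the same as conditioning on $R+\varepsilon Z$, where $\varepsilon=\rho_{1}/\rho$. Note that $\rho^{2}=(1+\varepsilon^{2})^{-1}$.

\medskip
{\bf Proof of (i)}.
Clearly $\delta(0)=1$, and $\delta(1)=1/2$ because $ER_{1}^{-2}=1$. One can increase $\varepsilon$ by adding a multiple of an independent Wiener process to the observation. This cannot increase the $L_{2}$-norm of a conditional expectation of $R_{1}^{-1}$. So $Em_{\rho}^{2}$ is nondecreasing on $(0,1]$. It is positive by \eqref{jensen}, and hence $\delta$ is strictly decreasing.

For $\rho<1$, apply Theorem \ref{thm general} and Lemma \ref{lem tests} to $\xi_{t}=1+\rho b_{t}+\rho_{1}w_{t}$ with $d=d_{1}=1$. They show that both inequalities in Theorem \ref{thm entropy} are equalities for $\theta=(\rho,\rho_{1})$. Thus on $[0,1)$ both $\delta$ and $1-\delta$ are suprema of continuous functions. Both are then lower semicontinuous, so $\delta$ is continuous on $[0,1)$. Continuity at $1$ follows from (iii). \qed

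\medskip
{\bf Proof of (ii)}.
The upper bound follows from \eqref{jensen}. Since $Em_{\rho}^{2}=2/\pi+\Var m_{\rho}$ and $\Var R_{1}^{-1}=1-2/\pi$, for the lower bound it suffices to show that, for $\rho\in(0,1)$,
\begin{equation}\label{var}
\Var m_{\rho}\leq\rho^{2}\Var R_{1}^{-1}.
\end{equation}

Suppose that a random vector $X$ in $\bR^{n}$ has a log-concave density with respect to the standard Gaussian measure. By the Brascamp--Lieb inequality \cite{BL}, it satisfies the Poincar\'e inequality $\Var F(X)\leq E|DF(X)|^{2}$. By a theorem of Klartag and Ordentlich \cite[Theorem 1.1]{KO}, this Poincar\'e inequality implies that
\begin{equation}\label{KO}
\Var E(F(X)\mid X+\varepsilon X')\leq(1+\varepsilon^{2})^{-1}\Var F(X)
\end{equation}
whenever $EF^{2}(X)<\infty$, where $X'$ is standard Gaussian and independent of $X$.

Let $X$ and $X'$ consist of the increments of $\sqrt n\,R$ and $\sqrt n\,Z$ over the intervals $[(i-1)/n,i/n]$, $i=1,\dots,n$. The values $r_{i}$ of $R_{i/n}$ are linear functions of $X$. By \eqref{q} and the reflection principle, the density of $X$ with respect to the standard Gaussian measure is a constant times
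$$
r_{1}r_{n}\prod_{i=1}^{n-1}\big(1-e^{-2nr_{i}r_{i+1}}\big)\mathbf 1_{r_{1},\dots,r_{n}>0}.
$$
This function is log-concave. Indeed, $\sqrt{r_{i}r_{i+1}}$ is concave, and $\ln(1-e^{-s^{2}})$ is increasing and concave for $s>0$, its derivative $2s/(e^{s^{2}}-1)$ being positive and decreasing. So \eqref{KO} holds with $F(X)=R_{1}^{-1}$. Letting $n\to\infty$ along powers of $2$, we get \eqref{var} by martingale convergence. \qed

\medskip
{\bf Proof of (iii)}.
Put $\cE=E(R_{1}^{-1}-m_{\rho})^{2}=1-Em_{\rho}^{2}$. Then
$$
\delta(\rho)=(1+\rho_{1}^{2}+\rho^{2}\cE)/2,
$$
and we have to show that $\cE/\varepsilon\to2c$. The process $(tR_{1/t},tZ_{1/t})$ has the same distribution as $(R_{t},Z_{t})$. Therefore $\cE$ is also the least mean square error in estimating $R_{1}^{-1}$ from $R_{t}+\varepsilon Z_{t}$, $t\geq1$.

For $y\in\bR$ and $v\geq0$ let
$$
\Lambda(y,v)=E(y+Z_{1}\mid y+Z_{1}>v),
$$
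and for $v>0$ and $i=-1,0,1$ let
$$
L_{i}=\int_{v}^{\infty}r^{i}e^{-\varepsilon^{2}r^{2}/2}\varphi(y-r)\,dr,\qquad
J_{\varepsilon}=\int_{\bR}\int_{0}^{\infty}\Big(L_{-1}-\frac{L_{0}^{2}}{L_{1}}\Big)\,dv\,dy.
$$
The integrand in $J_{\varepsilon}$ is nonnegative. For $\varepsilon=0$ we have $L_{1}/L_{0}=\Lambda$, so that
\begin{equation}\label{J0}
J_{0}=\int_{0}^{\infty}\int_{0}^{r}\int_{\bR}
\Big(\frac1r-\frac{1}{\Lambda(y,v)}\Big)^{2}r\varphi(y-r)\,dy\,dv\,dr.
\end{equation}
We show that $\cE/\varepsilon\to\sqrt{2/\pi}\,J_{0}$ and then compute $J_{0}$.

\smallskip
{\em Step 1. The lower bound.} Let $D=R_{1}-\inf_{t\geq1}R_{t}$. Williams' decomposition at the minimum (\cite{Wi}, \cite[Section VI.3]{RY}) says the following. Given $R_{1}$, the variable $D$ is uniform on $(0,R_{1})$. Given $R_{1}$ and $D$, the process $R_{t}-R_{1}$, $t\geq1$, is a Wiener process until it hits $-D$, and afterwards it is $-D$ plus an independent Bessel process started at zero.

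It follows that, given $D$, the increments of $R$ and $Z$ after time $1$ are independent of $(R_{1},Z_{1})$. Revealing all these increments to the observer can only reduce the error, and so
$$
\cE\geq E\Var(R_{1}^{-1}\mid R_{1}+\varepsilon Z_{1},D).
$$
The density of $\varepsilon^{-1}(R_{1},R_{1}+\varepsilon Z_{1},D)$ at $(r,y,v)$ is
$$
\sqrt{2/\pi}\,\varepsilon^{3}re^{-\varepsilon^{2}r^{2}/2}\varphi(y-r)\mathbf 1_{0<v<r}.
$$
Hence the last inequality reads $\cE\geq\varepsilon\sqrt{2/\pi}\,J_{\varepsilon}$. By Fatou's lemma, $\varliminf_{\varepsilon\downarrow0}\cE/\varepsilon\geq\sqrt{2/\pi}\,J_{0}$.

\smallskip
{\em Step 2. The upper bound.} Let $\varepsilon\leq1$. We estimate $R_{1}^{-1}$ by $(\varepsilon\Lambda_{\varepsilon})^{-1}$, where
$$
\Lambda_{\varepsilon}=\Lambda(\varepsilon^{-1}R_{1}+Z_{1},v_{\varepsilon}),\qquad
v_{\varepsilon}=\max_{1\leq t\leq1+\varepsilon}\big[\varepsilon^{-1}(R_{1}-R_{t})+Z_{1}-Z_{t}\big].
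$$
This is a function of the observations. Given $R_{1}=\varepsilon r$, the process $X_{s}=\varepsilon^{-1}R_{1+\varepsilon^{2}s}$ is a Bessel process started at $r$ and independent of $Z$. The distribution of the pair $(X,Z)$ does not involve $\varepsilon$, and we denote the corresponding expectation by $E_{r}$. By \eqref{q},
\begin{equation}\label{upper}
\cE\leq\varepsilon\sqrt{2/\pi}\int_{0}^{\infty}
E_{r}\frac{(\Lambda_{\varepsilon}-r)^{2}}{\Lambda_{\varepsilon}^{2}}\,dr,
\end{equation}
where now
$$
\Lambda_{\varepsilon}=\Lambda(r+Z_{1},v_{\varepsilon}),\qquad
v_{\varepsilon}=\max_{s\leq1/\varepsilon}(r-X_{s}+Z_{1}-Z_{1+\varepsilon^{2}s}).
$$
As $\varepsilon\downarrow0$, the variable $v_{\varepsilon}$ tends to $r-\inf X$, which is uniform on $(0,r)$ and independent of $Z_{1}$.

To dominate the integrand, put $\zeta=1+|Z_{1}|+\max_{1\leq t\leq2}|Z_{t}-Z_{1}|$. The standard bounds for truncated normal means give
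$$
y\leq\Lambda(y,0)\leq\Lambda(y,v)\leq\max(y,v)+1,
$$
$$
\Lambda(y,0)\geq\frac{1+y}{N}\ \text{ for }y\geq0,\qquad
\Lambda(y,0)\geq\frac{1}{N(1+|y|)}\ \text{ for }y\leq0.
$$
Since $X\geq0$, the first line yields $|\Lambda_{\varepsilon}-r|\leq\zeta$. Next let $y=r+Z_{1}$. If $y\geq0$, then $1+r\leq(1+y)\zeta$. If $y<0$, then $(1+r)(1+|y|)\leq\zeta^{2}$. In both cases $\Lambda_{\varepsilon}^{-1}\leq N\zeta^{2}/(1+r)$. So the fraction in \eqref{upper} is at most $N\zeta^{6}(1+r)^{-2}$. By dominated convergence and \eqref{J0}, $\varlimsup_{\varepsilon\downarrow0}\cE/\varepsilon\leq\sqrt{2/\pi}\,J_{0}$.

\smallskip
{\em Step 3. The value of $J_{0}$.} Substitute $y=a+v$, and put $\eta=(a+Z_{1})^{+}$ and $\Psi(a)=E\eta$, so that $\Psi'=\Phi$. For $\varepsilon=0$,
$$
L_{-1}=E\frac{\mathbf 1_{\eta>0}}{v+\eta},\qquad L_{0}=\Phi(a),\qquad L_{1}=v\Phi(a)+\Psi(a).
$$
Therefore, for fixed $a$,
$$
\int_{0}^{\infty}\Big(L_{-1}-\frac{L_{0}^{2}}{L_{1}}\Big)\,dv
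=\Phi\ln\frac{\Psi}{\Phi}-E\mathbf 1_{\eta>0}\ln\eta
=-\Phi\ln\Phi-\Delta'(a),
$$
where $\Delta(a)=E\eta\ln\eta-\Psi\ln\Psi$. Both terms of $\Delta$ tend to zero as $a\to-\infty$. By Jensen's inequality and $\ln s\leq s-1$,
$$
0\leq\Delta=E\eta\ln(\eta/\Psi)\leq\Psi^{-1}\Var\eta\leq\Psi^{-1},
$$
so $\Delta\to0$ as $a\to\infty$ as well. Hence $J_{0}=-\int_{\bR}\Phi\ln\Phi\,da$, that is, $\sqrt{2/\pi}\,J_{0}=2c$. \qed

\section{Appendix}\label{sec app}

Let $V$ be a finite-dimensional $\{\cF_{t}\}$-Wiener process, let $\gamma\in(0,1)$, and let $T_{1}\leq T_{2}\leq\dots$ be arbitrary finite stopping times. Define $V^{k}$ by \eqref{zoom}. Each $V^{k}$ is a Wiener process, although the sequence need not be stationary.

\begin{theorem}\label{thm lln}
With probability one the empirical distributions of $V^{1},\dots,V^{n}$ converge weakly to Wiener measure as $n\to\infty$.
\end{theorem}

\begin{proof}
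Weak convergence is determined by countably many bounded functions $F$, each of which is Lipschitz continuous with respect to $\|\cdot\|_{K}$ for some $K$. Take one of them and subtract a constant so that $EF(V^{k})=0$. We need to show that $n^{-1}\sum_{k\leq n}F(V^{k})\to0$ (a.s.).

Let $j<k$ and $T'=T_{k}+K\gamma^{k}$. Erase the increments of $V$ on $[T_{k},T']$ by setting
$$
\tilde V_{t}=V_{t}-(V_{t\wedge T'}-V_{t\wedge T_{k}}),
$$
and build $\tilde V^{j}$ from $\tilde V$ as in \eqref{zoom}. Then $\tilde V^{j}$ is measurable with respect to the $\sigma$-field generated by $\cF_{T_{k}}$ and $V_{T'+s}-V_{T'}$, $s\geq0$. By the strong Markov property this $\sigma$-field is independent of $(V^{k}_{s})_{s\leq K}$. Thus $EF(\tilde V^{j})F(V^{k})=0$. Moreover,
$$
\|\tilde V^{j}-V^{j}\|_{K}\leq\gamma^{(k-j)/2}\|V^{k}\|_{K}.
$$
It follows that $|EF(V^{j})F(V^{k})|\leq N\gamma^{(k-j)/2}$, and therefore
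$$
E\Big(\frac1n\sum_{k=1}^{n}F(V^{k})\Big)^{2}\leq\frac Nn.
$$
So the averages tend to zero (a.s.) when $n$ runs through the squares. Since $F$ is bounded, they do so along all integers.
\end{proof}

\end{document}
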